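\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb R}
\def\ve{\varepsilon}
\def\fr{\mathrm{free}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\a{\mathfrak a}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\A{\mathcal A}
\def\D{\mathsf D}
\def\K{\mathsf K}
\def\Re{\operatorname{Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[Point scatterer approximations uniformly in time]{Point scatterer approximations for wave dynamics, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation in $\RE^3$ with an inclusion $\ve\Omega$ of contrast $\ve^{-2}$. Mantile and Posilicano approximated the scattered wave by a point source, with an $L^2$-error $o(\ve)$ for $t\le\ve^{-\tau}$, $\tau<1/11$. We construct a point source whose error is $O(\ve^{3/2})$ for all $t\ge0$. This holds for every bounded open $\Omega$ and for decaying data in $H^2\times H^1$ which are Lipschitz at the scatterer. No point source has a better rate. A simpler model, built only on the eigenpairs of the Newton potential operator, has error $o(\ve)$ for all times, and in general no power of $\ve$ can be gained. For the original approximation, the sharp range is $\tau<1/2$ for Sobolev data and $\tau<2/3$ for decaying data.
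\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\RE^3$ be a bounded open set containing the origin, and put $\Omega_\ve:=\ve\Omega$, $0<\ve<1$. We compare the solution of
\be\label{pwe}
(\ve^{-2}\chi_{\Omega_\ve}+\chi_{\RE^3\setminus\Omega_\ve})\,\partial_{tt}u_\ve=\Delta u_\ve+f,\qquad u_\ve(0)=\phi,\quad \partial_tu_\ve(0)=\psi,
\ee
with the solution $u_\fr$ of $\partial_{tt}u=\Delta u+f$ having the same Cauchy data. A \emph{point scatterer approximation} of $u_\ve$ is a function
\be\label{psa}
u_\fr(t,x)-\ve\,\frac{q(t-|x|)}{4\pi|x|}\,,\qquad q(t)=0\ \text{ for }t<0 .
\ee
It solves the free equation with the additional source $-\ve q(t)\delta_0$.

The natural frequencies of the inclusion are determined by the Newton potential operator
$$
N_0:L^2(\Omega)\to L^2(\Omega),\qquad N_0v(x):=\int_\Omega\frac{v(y)\,dy}{4\pi|x-y|}\,;
$$
see \cite{ADFMS,MP2}. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be its eigenvalues and $\{e_k\}$ a real orthonormal eigenbasis. Let $h(t):=\partial_{tt}u_\fr(t,0)$ for $t>0$. Mantile and Posilicano \cite{MP1} introduced the approximation $u^0_\ve$, given by \eqref{psa} with amplitude $q^0:=(1-\ve^2)\sum_kq_k$, where
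\be\label{ode0}
\lambda_k\ddot q_k+q_k=|\langle e_k,1\rangle|^2h,\qquad q_k(0)=\dot q_k(0)=0 .
\ee
For $H^6$ data supported outside $\Omega_\ve$, they proved that $u_\ve-u_\ve^0$ is $o(\ve)$ in $L^2(\RE^3)$ when $t\le\ve^{-\tau}$, $\tau<1/11$. This is much shorter than the lifetime of the resonances, which is of order $1/\ve$ or longer \cite{MP2}.

Here we remove the restriction on time and find the optimal errors. We add one collective friction term to \eqref{ode0}:
\be\label{ode}
\lambda_k\ddot q_k+\ve\mu_k\,\dot q+q_k=4\pi\lambda_k\mu_k\,h,\qquad q:=\sum_kq_k,\qquad q_k(0)=\dot q_k(0)=0 .
\ee
The choice $\mu_k:=|\langle e_k,1\rangle|^2/(4\pi\lambda_k)$ defines the \emph{damped} amplitude $q^d$. The \emph{corrected} amplitude $q^\sharp$ solves the same system with $(\lambda_k,\mu_k)$ replaced by the spectral data $(\lambda_k^\ve,\mu^\ve_k)$ of an explicit compact self-adjoint operator, for which $\lambda_k^\ve=\lambda_k+O(\ve^2)$; see Section \ref{ss-osc}. Let $u^d_\ve$ and $u^\sharp_\ve$ be the corresponding functions \eqref{psa}.

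We summarize the results for $f=0$; sources are included in Section \ref{s-dyn}. Suppose that $(\phi,\psi)\in H^2\times H^1$ is Lipschitz near the origin and that $\langle x\rangle^s\nabla^2\phi$ and $\langle x\rangle^s\nabla\psi$ are square integrable for some $s>1/2$. Then Theorems \ref{T1} and \ref{T2} give
$$
\sup_{t\ge0}\|u_\ve(t)-u^\sharp_\ve(t)\|_{L^2(\RE^3)}=O(\ve^{3/2}),\qquad
\sup_{t\ge0}\|u_\ve(t)-u^d_\ve(t)\|_{L^2(\RE^3)}=o(\ve).
$$
Neither the boundary of $\Omega$ nor the spectrum of $N_0$ is subject to any condition, and the data may be nonzero on the inclusion. The first rate cannot be improved by any choice of $q$, even on a bounded time interval (Theorem \ref{T4}). The second cannot be replaced by $O(\ve^{1+\delta})$ for general connected $\Omega$ (Theorem \ref{T5}). So the correction of the spectral data is needed to reach the optimal rate.

For the original approximation and data in $H^4\times H^3$, Theorem \ref{T3} gives
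$$
\|u_\ve(t)-u^0_\ve(t)\|_{L^2(\RE^3)}\lesssim\ve^{3/2}\langle t\rangle^{1/2}+\ve^2\langle t\rangle^2 .
$$
For decaying data the right side improves to $\ve^{3/2}+\ve^2\langle t\rangle^{3/2}$. Hence $1/11$ can be replaced by $1/2$ and $2/3$ respectively. Both exponents are sharp (Theorem \ref{T4}).

The difficulty at large times is that the inclusion has infinitely many modes, and these may radiate arbitrarily slowly. We do not locate the resonances. Instead, we enclose the inclusion in a ball, impose the exact outgoing condition on the radial part of the field, and expand in internal modes. This follows the idea of the $R$-matrix of Wigner and Eisenbud \cite{WE}. The modes are controlled together by a sum rule of the kind familiar for passive systems \cite{BLG}. It yields time-integrated bounds with no decay rate, much as Rosenblum's lemma does in trace class scattering theory \cite[Section XI.3]{RS}. An energy identity then gives an error bound independent of time.

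Besides \cite{MP1}, the closest work is that of Li and Sini \cite{LS}. For a Minnaert bubble they justify a damped one-oscillator model for $t\le T/\ve$. Their error is $O(\ve^{3/2})$ in an $L^2$ space with a decaying weight, and it involves sixteen time derivatives of the source. They indicate that their arguments adapt to the regime \eqref{pwe}, and they ask what happens for $t\gg1/\ve$. Kachanovska and Savchuk \cite{KS} obtain local error bounds which do not deteriorate in time for sound-soft star-shaped obstacles, where there is no trapping. Expansions for \eqref{pwe} on fixed time intervals, away from the inclusion, are due to Sini and Wang \cite{SW}; see also \cite{HSW}.

\begin{remark}
Equation \eqref{pwe} keeps its form under a joint dilation of space and time. We therefore assume throughout that $\Omega$ is contained in the open unit ball $B$.
\end{remark}

\section{Notation}
\noindent$\bullet$ $\|\cdot\|$ is the norm of $L^2(\RE^3)$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, $B^c:=\RE^3\setminus B$, and $r:=|y|$.

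\smallskip\noindent$\bullet$ A function or distribution of $t$ is \emph{causal} if it vanishes for $t<0$. A hat denotes the Laplace transform. Its variable is $z=c+i\omega$, $c>0$, and $\kappa:=\ve z$.

\smallskip\noindent$\bullet$ $v^\circ(r)$ is the mean of $v$ on the sphere of radius $r$, and $v^\perp:=v-v^\circ$. The $Y_{\ell m}$ are real spherical harmonics, orthonormal for the normalized surface measure. The $v_{\ell m}$ are the corresponding coefficients of $v|_{\partial B}$.

\smallskip\noindent$\bullet$ On $\dot H^1:=\{v\in L^6(\RE^3):\nabla v\in L^2\}$ we set $[v,w]:=\frac1{4\pi}\int\nabla v\cdot\nabla w$ and $[v]^2:=[v,\bar v]$. All forms are symmetric and bilinear, and $\m(v):=\m(v,\bar v)$.

\smallskip\noindent$\bullet$ The data are real, with $\phi\in H^2$, $\psi\in H^1$, $f\in L^1(\RE_+;H^1)$. We assume that $\psi$ is continuous at $0$ and that
$$
L_\ve:=|\psi(0)|+\sup_{0\ne x\in\Omega_\ve}\frac{|\phi(x)-\phi(0)|+|\psi(x)-\psi(0)|}{|x|}<\infty .
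$$
For data supported outside $\Omega_\ve$ one has $L_\ve=0$. For $s\ge0$ we set
\begin{align*}
D_s&:=\|\langle x\rangle^s\nabla^2\phi\|+\|\langle x\rangle^s\nabla\psi\|+\int_0^\infty\|\langle x\rangle^s\nabla f(t)\|\,dt+L_\ve,\\
E_s&:=\|\langle x\rangle^s\phi\|_{H^4}+\|\langle x\rangle^s\psi\|_{H^3}+\int_0^\infty\|\langle x\rangle^sf(t)\|_{H^3}\,dt .
\end{align*}
By Sobolev embedding, $D_s\lesssim E_s$. In an estimate at time $t$, the source may be set to zero after $t$. The symbol $\D(t)$ stands for either $\langle t\rangle^{1/2}D_0$ or $D_s$ with $s>1/2$.

\smallskip\noindent$\bullet$ $g(t):=u_\fr(t,0)$, and $\gamma$ is the causal function equal to $\dot g$ for $t>0$ (see Lemma \ref{free}). We define $h:=\dot\gamma-\psi(0)\delta$ as a distribution on $\RE$. For smooth data this is $\ddot g$, extended by zero to $t<0$.

\smallskip\noindent$\bullet$ Outside Section \ref{ss-sharp}, the constants implicit in $\lesssim$ depend only on $s$. In particular, they do not depend on $\Omega$, $\ve$ or $t$.

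\section{The model operator and the reduced wave equation}
We use the variable $y=x/\ve$ and put
$$
\rho:=\chi_\Omega+\ve^2\chi_{\RE^3\setminus\Omega},\qquad F(t,y):=u_\fr(t,\ve y),\qquad W(t,y):=u_\ve(t,\ve y)-F(t,y).
$$
Then $W$ has zero Cauchy data and
\be\label{Weq}
\rho\,\ddot W-\Delta W=-(1-\ve^2)\chi_\Omega\ddot F .
\ee
The operator $\A:=-\rho^{-1}\Delta$ is self-adjoint and non-negative in $L^2(\rho\,dy)$. The norm of this space satisfies $\|v\|\le\ve^{-1}\|v\|_\rho$, and $\|\A^{1/2}v\|_\rho=\|\nabla v\|$. Set $C(t):=\cos(t\A^{1/2})$ and $S(t):=\A^{-1/2}\sin(t\A^{1/2})$. The causal solution of $\rho\ddot W_h-\Delta W_h=\rho\chi_Bh$ is
\be\label{Wh}
W_h(t)=\int_0^tC(t-t')\chi_B\,\gamma(t')\,dt'-\psi(0)S(t)\chi_B .
\ee
The first lemma reduces the problem to this scalar excitation.

\begin{lemma}\label{red}
$\|W(t)+W_h(t)\|\lesssim\D(t)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
We have $F(t,y)-g(t)=\int_0^\ve y\cdot(\nabla u_\fr)(t,\delta y)\,d\delta$. Hence Lemma \ref{free} gives
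\be\label{Fb}
\int_0^t\big(\ve^{-1}\|F-g\|_{H^1(2B)}+\|\dot F\|_{L^2(2B)}+|\dot g|\big)\,dt'\lesssim\D(t).
\ee
Fix $\eta\in C_c^\infty(2B)$ equal to $1$ on $B$, and write $(1-\ve^2)\chi_\Omega F-\chi_Bg=F_1+F_2$ with $F_1:=\eta\,(F-g)$. Put $F_0:=(1-\ve^2)\chi_\Omega\psi(\ve\,\cdot)-\psi(0)\chi_B$. Duhamel's formula for \eqref{Weq} and integration by parts in time give
\begin{align*}
W(t)+W_h(t)={}&S(t)F_0-\int_0^tC(t-t')\dot F_2\,dt'+C(t)F_1(0)\\
&+\int_0^t\sin\big((t-t')\A^{1/2}\big)\A^{1/2}F_1\,dt'-F_1(t).
\end{align*}
We show that each of the first four terms has $\rho$-norm $\lesssim\ve\D(t)$.

By duality and Sobolev's inequality, $\|\A^{-1/2}F_0\|_\rho\lesssim\|\rho F_0\|_{L^{6/5}}\lesssim\ve L_\ve$. Next, $F_2=-\ve^2F$ on $\Omega$ and $\rho=\ve^2$ elsewhere, so $\|\dot F_2\|_\rho\lesssim\ve(\|\dot F\|_{L^2(2B)}+|\dot g|)$. Morrey's inequality gives $\|F_1(0)\|\lesssim\|\nabla^2\phi\|$, and therefore $\|F_1(0)\|_\rho\lesssim\ve(L_\ve+\|\nabla^2\phi\|)$. Also $\|\A^{1/2}F_1\|_\rho\lesssim\|F-g\|_{H^1(2B)}$. The claim now follows from \eqref{Fb}.

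For the last term, $\|F_1(t)\|\le\|F_1(0)\|+\int_0^t\|\dot F_1\|\lesssim\D(t)$.
\end{proof}

\subsection{The reduced forms}
Define
\begin{align*}
\W&:=\{v\in\dot H^1:\ v^\perp\in L^2,\ \ v^\circ(r)=v^\circ(1)/r\text{ for }r>1\},\\
\V&:=\{v\in\dot H^1:\ v\text{ is harmonic for }r>1\}\subset\W .
\end{align*}
The function $\beta:=\min\{1,1/r\}$ belongs to $\V$. It satisfies $[\beta]=1$ and $b(v):=[\beta,v]=v^\circ(1)$. On $\W$ we consider the forms
$$
\m_0(v,w):=\frac1{4\pi}\int_\Omega vw,\qquad
\n(v,w):=\frac1{4\pi}\int_Bvw+\frac1{4\pi}\int_{B^c}v^\perp w^\perp,\qquad
\m_\ve:=\m_0+\ve^2(\n-\m_0).
$$
Thus $\m_0\le\m_\ve\le\n$ and $\ve^2\n\le\m_\ve$. For $\ell\ge1$ let $\zeta_{\ell m}:=(2\ell+1)^{-1}\min\{r^\ell,r^{-\ell-1}\}Y_{\ell m}\in\V$. Then
\be\label{zeta}
[\zeta_{\ell m},w]=w_{\ell m},\qquad[\zeta_{\ell m}]^2=(2\ell+1)^{-1},\qquad b(\zeta_{\ell m})=0 .
\ee

The form $\n$ is compact on the Hilbert space $(\V,[\cdot,\cdot])$, and its eigenvalues satisfy
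\be\label{weyl}
\nu_k\lesssim k^{-2/3}.
\ee
For the integral over $B$, this follows from Weyl's law for the Neumann Laplacian in $B$. The exterior part equals $\sum_{\ell\ge1,m}|v_{\ell m}|^2/(2\ell-1)$, with nonzero eigenvalues $(4\ell^2-1)^{-1}$ of multiplicity $2\ell+1$. The min-max principle combines the two bounds. We put $z_0:=(2\nu_1)^{-1/2}$, an absolute constant.

Let $(\X,\m)$ be one of the three pairs
$$
(\W,\m_\ve)\ \ \text{(the exact case)},\qquad(\V,\m_\ve)\ \ \text{(case $\sharp$)},\qquad(\V,\m_0)\ \ \text{(case $\flat$)}.
$$
Set $\a_z(v,w):=[v,w]+z^2\m(v,w)+\kappa\,b(v)b(w)$. Then
\be\label{coer}
\Re\big(\bar z\,\a_z(v,\bar v)\big)=c\,\big([v]^2+|z|^2\m(v)\big)+\ve|z|^2|b(v)|^2 .
\ee
By the Lax--Milgram lemma there is a unique $\xi(z)\in\X$ such that
$$
\a_z(\xi,w)=b(w)\qquad\text{for all }w\in\X .
$$
It is holomorphic in $z$ and polynomially bounded on each half-plane $\Re z\ge c>0$. Superscripts $\sharp$ and $\flat$ will indicate the last two cases.

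\subsection{The oscillator systems}\label{ss-osc}
Let $M_\ve$ and $M_0$ be the compact operators on $\V$ representing $\m_\ve$ and $\m_0$. Take a real orthonormal eigenbasis $\{v_k^\ve\}$ of $M_\ve$, with eigenvalues $\lambda_k^\ve$ in decreasing order, and define
$$
\mu_k^\ve:=b(v_k^\ve)^2 .
$$
These are the \emph{corrected spectral data}. They satisfy $\sum_k\mu_k^\ve=1$.

Let $v_k\in\V$ be the Newton potential on $\RE^3$ of $(4\pi/\lambda_k)^{1/2}e_k$. The $v_k$ are orthonormal, $M_0v_k=\lambda_kv_k$, and $b(v_k)^2=\mu_k$. Their orthogonal complement is $\ker M_0$. Hence $\sum_k\mu_k\le1$, and $|\lambda_k^\ve-\lambda_k|\le\nu_1\ve^2$ by min-max. Put
$$
\beta_\ve(z):=(1+z^2M_\ve)^{-1}\beta,\qquad R_\ve(z):=b(\beta_\ve(z)),\qquad n(z):=\sum_k\frac{\mu_k}{1+\lambda_kz^2}\,,
$$
and define $\beta_0,R_0$ in the same way from $M_0$. Then $R_\ve=\sum_k\mu^\ve_k/(1+\lambda_k^\ve z^2)$ and $R_0=n+1-n(0)$. If $R$ is any of $R_\ve,R_0,n$, then $\Re(zR)\ge0$, and so
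\be\label{den}
|1+\kappa R|\ge\max\{1,|\kappa R|\}.
\ee

We solve \eqref{ode0} and \eqref{ode} by the Laplace transform. Summing over $k$ gives
\be\label{qhat}
\hat q^{\,\bullet}=4\pi z^{-2}\Lambda^\bullet\,\hat h,\qquad\hat h=z\hat\gamma-\psi(0),
\ee
where
$$
\Lambda^\sharp:=\frac{1-R_\ve}{1+\kappa R_\ve}\,,\qquad\Lambda^d:=\frac{1-R_0}{1+\kappa n}\,,\qquad\Lambda^0:=(1-\ve^2)(1-R_0).
$$
We also use the auxiliary amplitude $q^\flat$ given by $\Lambda^\flat:=(1-R_0)/(1+\kappa R_0)$. In the cases $\sharp$ and $\flat$,
\be\label{xiV}
\xi^\sharp=\frac{\beta_\ve}{1+\kappa R_\ve}\,,\qquad\xi^\flat=\frac{\beta_0}{1+\kappa R_0}\,,\qquad\Lambda=1-(1+\kappa)\,b(\xi)=z^2\m(\beta,\xi).
\ee
The last identity is the equation for $\xi$ with $w=\beta$. Finally, two approximations \eqref{psa} with amplitudes $q$ and $q'$ are, at time $t$, at $L^2$-distance
\be\label{dist}
(4\pi)^{-1/2}\,\ve\,\|q-q'\|_{L^2(0,t)} .
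\ee

\section{Operator estimates}
\begin{lemma}[Sum rules]\label{sum}
In each of the three cases, for real $\zeta\in\X$ and every $c>0$,
\be\label{sr}
\ve\int_\RE|[\zeta,\xi(c+i\omega)]|^2d\omega\le\pi[\zeta]^2,\qquad
\ve\int_\RE|z\,\m(\zeta,\xi(z))|^2d\omega\le\pi\,\m(\zeta).
\ee
\end{lemma}
\begin{proof}
Let $\Phi$ be holomorphic with $\Re\Phi\ge0$ in the right half-plane, and suppose that $a\,\Re\Phi(a)\le I$ for all $a>0$. The Poisson representation of positive harmonic functions gives
$$
\frac1\pi\int_\RE\frac{a^2\,\Re\Phi(c+i\omega)}{a^2+\omega^2}\,d\omega\le a\,\Re\Phi(c+a)\le I .
$$
Letting $a\to\infty$, we get $\int\Re\Phi(c+i\omega)\,d\omega\le\pi I$. We apply this twice.

First let $v(z)$ solve $\a_z(v,w)=[\zeta,w]$. By symmetry, $b(v)=\a_z(\xi,v)=[\zeta,\xi]$. Taking $w=\bar v$ gives $[\zeta-v,\bar v]=z^2\m(v)+\kappa|b(v)|^2$. Therefore
$$
\Phi(z):=z^{-1}[\zeta,\zeta-v]=z^{-1}[\zeta-v]^2+z\,\m(v)+\ve|b(v)|^2,
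$$
and $\Re\Phi\ge\ve|[\zeta,\xi]|^2$. For $z=a>0$ we have $[\zeta,v]=\a_a(v,v)\ge0$, so $a\Phi(a)\le[\zeta]^2$.

Next let $v(z)$ solve $\a_z(v,w)=\m(\zeta,w)$. Now $b(v)=\m(\zeta,\xi)$. The function $\Phi(z):=z\,\m(\zeta,v)$ is the complex conjugate of $\bar z\,\a_z(v,\bar v)$, so \eqref{coer} gives $\Re\Phi\ge\ve|z\,\m(\zeta,\xi)|^2$. For $z=a>0$ we have $a^2\m(v)\le\m(\zeta,v)\le\m(\zeta)^{1/2}\m(v)^{1/2}$, whence $a\Phi(a)\le\m(\zeta)$.
\end{proof}

In the cases $\sharp$ and $\flat$, $\xi$ is meromorphic in $\mathbb C$. By Fatou's lemma, \eqref{sr} then holds for $c=0$ as well.

\begin{lemma}\label{LL}
\begin{enumerate}
\item For $\bullet\in\{\sharp,\flat,d\}$ one has $|\Lambda^\bullet|\le1+|\kappa|^{-1}$. Moreover, $|\Lambda^d-\Lambda^\flat|\le|\kappa\Lambda^\flat|$.
\item For $\bullet\in\{\sharp,\flat,d\}$, the functions $\Lambda^\bullet/z$ and $\Lambda^\bullet/z^2$ are Laplace transforms of causal functions in $L^2(\RE)$.
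\item In the cases $\sharp$ and $\flat$, one has $[\xi(z)]\le2$ for $|z|\le z_0$, and
$$
\ve\int_{|\omega|\le a}\n(\xi(i\omega))\,d\omega\lesssim a\qquad\text{for }a\ge z_0 .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use \eqref{den} and the identity $\Lambda^d-\Lambda^\flat=\kappa\Lambda^\flat(1-n(0))/(1+\kappa n)$.

(3) The first bound follows from \eqref{xiV}, \eqref{den} and $\|z^2M_\ve\|,\|z^2M_0\|\le\frac12$. For the second, the equation for $\xi$ reads
\be\label{id}
[\zeta,\xi]=(1-\kappa b(\xi))\,b(\zeta)-z^2\m(\zeta,\xi).
\ee
Here $|1-\kappa b(\xi)|\le1$ by \eqref{xiV} and \eqref{den}. Let $\{\zeta_k\}$ be a real orthonormal eigenbasis of $\n$ on $\V$. Since $\m(\zeta_k)\le\nu_k$, \eqref{sr} and \eqref{id} give
$$
\ve\int_{|\omega|\le a}|[\zeta_k,\xi]|^2d\omega\lesssim\min\{1,a^2\nu_k\}+\ve a\,b(\zeta_k)^2 .
$$
Multiply by $\nu_k$ and sum over $k$, using \eqref{weyl} and $\sum_kb(\zeta_k)^2=1$.

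(2) In the cases $\sharp$ and $\flat$, $\Lambda/z=z\,\m(\beta,\xi)$ belongs to the Hardy space $H^2$ by \eqref{sr}. So does $\Lambda/z^2$, since it is bounded for $|z|\le z_0$. By (1), $|\Lambda^d|\le2|\Lambda^\flat|$ if $|\kappa|\le1$, and $|\Lambda^d|\le2$ otherwise. The Paley--Wiener theorem concludes the proof.
\end{proof}

By (2), formula \eqref{qhat} defines $q^\sharp,q^\flat,q^d$ by convolution for every $\gamma\in L^1_{loc}$. They belong to $L^2(\RE)$ if $\gamma\in L^1$.

In the rest of this section we take $\m=\m_\ve$ and consider smooth signals
\be\label{sig}
h=\dot\gamma+h_1,\qquad\gamma,h_1\in C_c^\infty(0,\infty)\text{ real},\qquad\K:=\|\gamma\|_{L^1}+\|h_1\|_{L^1}.
\ee
Let $\tilde h:=\ve^{-1}e^{-t/\ve}*h$, the exponential being causal. Define the smooth causal $\X$-valued function $X$ by
\be\label{Xhat}
\hat X:=z^{-2}\Big(\frac\beta{1+\kappa}-\xi\Big)\hat h .
\ee
Since $\a_z(\beta,w)=(1+\kappa)b(w)+z^2\m(\beta,w)$, it solves
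\be\label{Xeq}
\m(\ddot X,w)+[X,w]+\ve\,b(\dot X)b(w)=\m(\beta,w)\,\tilde h,\qquad w\in\X .
\ee

\begin{lemma}\label{en}
For $\X=\W$ or $\V$, all $t\ge0$ and $\ell\ge1$,
$$
[X(t)]^2+\ve^2\n(\dot X(t))+\ve\int_0^\infty b(\dot X)^2\lesssim\K^2,\qquad\ve\int_0^\infty\dot X_{\ell m}^2\lesssim\frac{\K^2}{2\ell+1}\,.
$$
\end{lemma}
\begin{proof}
By linearity we may treat $h_1$ and $\gamma$ separately. Recall that $\ve^2\n\le\m$.

Suppose $\gamma=0$, and let $\mathcal E:=\m(\dot X)+[X]^2+2\ve\int_0^tb(\dot X)^2$. Then $\dot{\mathcal E}=2\m(\beta,\dot X)\tilde h\lesssim|\tilde h|\,\mathcal E^{1/2}$, so $\mathcal E\lesssim\K^2$.

Suppose $h_1=0$. Put $G:=\int_0^t\gamma$ and $\tilde G:=\ve^{-1}e^{-t/\ve}*G$. Then $X=\tilde G\beta-U$ with $\hat U=\xi\hat G$, and $U$ solves \eqref{Xeq} with right side $G\,b(w)$. The quantity
$$
\mathcal E:=\m(\dot U)+[U-G\beta]^2+2\ve\int_0^tb(\dot U)^2
$$
satisfies $\dot{\mathcal E}=-2\gamma\,b(U-G\beta)\le2|\gamma|\,\mathcal E^{1/2}$, so $\mathcal E\le\K^2$. The function $G-\tilde G=\ve\,\partial_t\tilde G=e^{-t/\ve}*\gamma$ is bounded by $\K$ and has $L^2$-norm at most $\ve^{1/2}\K$. This proves the first estimate.

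Identity \eqref{id} holds in all three cases. Together with \eqref{zeta} and \eqref{Xhat}, it gives
$$
z\hat X_{\ell m}=-[\zeta_{\ell m},\xi]\,\hat\gamma+z\,\m(\zeta_{\ell m},\xi)\,\hat h_1 .
$$
We have $|\hat\gamma|,|\hat h_1|\le\K$ and $\m(\zeta_{\ell m})\lesssim[\zeta_{\ell m}]^2=(2\ell+1)^{-1}$. The second estimate follows from Lemma \ref{sum} and Plancherel's theorem on letting $c\to0$.
\end{proof}

We now write $X$ for the solution in $\W$ and $X^\sharp$ for the solution in $\V$.

\begin{lemma}\label{cmp}
$\displaystyle\sup_{t\ge0}\n\big(X(t)-X^\sharp(t)\big)+\ve^{-1}\int_0^\infty b(X-X^\sharp)^2\lesssim\K^2$.
\end{lemma}
\begin{proof}
For $w\in\W$, let $\Pi w\in\V$ be the element which agrees with $w$ in $B$. The function $w-\Pi w$ vanishes in $B$, has zero spherical means, and is $[\cdot,\cdot]$-orthogonal to $\V$. Hence $e:=X-X^\sharp$ satisfies
$$
\m(\ddot e,w)+[e,w]+\ve\,b(\dot e)b(w)=-\frac{\ve^2}{4\pi}\int_{B^c}(\ddot X^\sharp)^\perp(w-\Pi w),\qquad w\in\W .
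$$
Integrate once in time, take $w=e(t)$, and integrate again. Since $e-\Pi e=X-\Pi X$, we obtain
\be\label{key}
\frac12\,\m(e(t))+\frac12\Big[\int_0^te\Big]^2+\ve\int_0^tb(e)^2=-\ve^2\sum_{\ell\ge1,\,m}\int_0^t\dot X^\sharp_{\ell m}Z_{\ell m},
\ee
where $Z_{\ell m}:=\frac1{4\pi}\int_{B^c}r^{-\ell-1}Y_{\ell m}\,(X-\Pi X)\,dy$.

By \eqref{Xeq}, $\hat X^\perp$ is a square integrable solution of $(\kappa^2-\Delta)\hat X^\perp=0$ for $r>1$. Its $(\ell,m)$ component there is thus $\hat X_{\ell m}\,k_\ell(\kappa r)/k_\ell(\kappa)$, in the notation of Lemma \ref{bes}. That lemma gives $|\hat Z_{\ell m}|\le2(2\ell-1)^{-2}|\kappa\hat X_{\ell m}|$. By Plancherel's theorem,
$$
\|Z_{\ell m}\|_{L^2(\RE_+)}\le2\ve\,(2\ell-1)^{-2}\|\dot X_{\ell m}\|_{L^2(\RE_+)} .
$$
By Lemma \ref{en}, the right side of \eqref{key} is therefore
$$
\lesssim\ve^2\sum_{\ell\ge1}(2\ell+1)\,\frac{\ve}{(2\ell-1)^2}\,\frac{\K^2}{\ve(2\ell+1)}\lesssim\ve^2\K^2 .
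$$
The lemma follows from $\ve^2\n\le\m$.
\end{proof}

\section{Asymptotic dynamics}\label{s-dyn}
\begin{theorem}\label{T1}
For every open set $\Omega$ with $0\in\Omega\subset B$, every $\ve\in(0,1)$ and every $s>1/2$,
$$
\sup_{t\ge0}\|u_\ve(t)-u_\ve^\sharp(t)\|\lesssim\ve^{3/2}D_s .
$$
Without any decay assumption, $\|u_\ve(t)-u_\ve^\sharp(t)\|\lesssim\ve^{3/2}\langle t\rangle^{1/2}D_0$ for all $t\ge0$.
\end{theorem}
\begin{proof}
The change of variable $x=\ve y$ produces the factor $\ve^{3/2}$. By Lemmata \ref{red} and \ref{free}, it suffices to prove
\be\label{goal}
\Big\|W_h(t)-\frac{q^\sharp(t-\ve r)}{4\pi r}\Big\|\lesssim\|\gamma\|_{L^1(0,t)}+|\psi(0)| .
\ee
By causality we may set $\gamma=0$ after time $t$. Approximate $\gamma$ in $L^1$, and approximate $-\psi(0)\delta$ by a mollifier $h_1$. By \eqref{Wh} and Lemma \ref{LL}(2), the left side of \eqref{goal} passes to the limit. So it suffices to bound it by a multiple of $\K$ for signals \eqref{sig}.

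The function $\hat W_h\in H^1$ solves $(z^2\rho-\Delta)\hat W_h=\rho\chi_B\hat h$. For $r>1$ its radial part is $\hat W_h^\circ(1)e^{-\kappa(r-1)}/r$. Consequently, for $w\in H^1$,
$$
\frac1{4\pi}\int_{B^c}\big(\nabla\hat W_h^\circ\cdot\nabla w^\circ+\kappa^2\hat W_h^\circ w^\circ\big)=(1+\kappa)\,\hat W_h^\circ(1)\,w^\circ(1).
$$
Replace this radial part by $\hat W_h^\circ(1)/r$. The resulting element of $\W$ solves $\a_z(\cdot,w)=\m_\ve(\beta,w)\hat h$, and so equals $(1+\kappa)\hat X$. Thus, with $P:=X+\ve\dot X$ and $p:=b(P)$,
$$
W_h=P\ \text{ in }B,\qquad W_h^\perp=P^\perp\ \text{ in }\RE^3,\qquad W_h^\circ(t,r)=\frac{p(t+\ve-\ve r)}r\ \text{ for }r>1 .
$$
It follows that the square of the left side of \eqref{goal} is
\be\label{three}
\lesssim\n(P(t))+\ve^{-1}\int_{t-\ve}^t|q^\sharp|^2+\ve^{-1}\|4\pi p(\cdot+\ve)-q^\sharp\|^2_{L^2(\RE)} .
\ee

Since $\n\lesssim[\cdot]^2$ on $\V$, Lemmata \ref{en} and \ref{cmp} give $\n(P)\lesssim\K^2$. Let $\sigma:=b(X^\sharp)$. By \eqref{xiV} and \eqref{Xhat}, $q^\sharp=4\pi(\sigma+\ve\dot\sigma)$. The same two lemmata give
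$$
\sup|\sigma|\lesssim\K,\qquad\ve\|\dot\sigma\|_{L^2}+\|p-\sigma\|_{L^2}\lesssim\ve^{1/2}\K .
$$
Moreover, $\|\sigma(\cdot+\ve)-\sigma\|_{L^2}\le\ve\|\dot\sigma\|_{L^2}$. Hence the last two terms of \eqref{three} are also $\lesssim\K^2$.
\end{proof}

\subsection{Effective dynamics in terms of the Newton operator}
In view of Theorem \ref{T1} and \eqref{dist}, it only remains to compare amplitudes.

\begin{theorem}\label{T2}
Let $s>1/2$. Then
$$
\sup_{t\ge0}\|u_\ve(t)-u_\ve^d(t)\|\lesssim\ve D_s .
$$
For fixed $\Omega$ and fixed data such that $D_s$ stays bounded as $\ve\to0$, the left side is $o(\ve)$.
\end{theorem}
\begin{proof}
We show that $\|q^\sharp-q^d\|_{L^2(\RE)}$ is $\lesssim D_s$, and that it tends to zero for fixed $\Omega$ and data. We use Plancherel's theorem on $z=i\omega$, where $|\hat h|\lesssim\langle\omega\rangle D_s$ by Lemma \ref{free}.

For $|\omega|>1/\ve$ we have $|\Lambda^\sharp|,|\Lambda^\flat|,|\Lambda^d|\le2$. This region contributes $\lesssim\ve D_s^2$ to the squared norm of each amplitude. For $|\omega|\le1/\ve$, \eqref{xiV} and \eqref{sr} give $\int(1+\omega^{-2})|\Lambda^\flat|^2\lesssim1/\ve$. Hence, by Lemma \ref{LL}(1),
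\be\label{dflat}
\|q^d-q^\flat\|_{L^2(\RE)}\lesssim\ve^{1/2}D_s .
\ee

Testing the equation for $\xi^\sharp$ with $\xi^\flat$, and conversely, gives
\be\label{diff}
\Lambda^\sharp-\Lambda^\flat=(1+\kappa)\,\ve^2z^2\,(\n-\m_0)(\xi^\sharp,\xi^\flat).
\ee
By Lemma \ref{LL}(3), the region $|\omega|\le z_0$ contributes $\lesssim\ve^4D_s^2$ to $\|q^\sharp-q^\flat\|_{L^2}^2$. For $j\ge1$ let
$$
I_j:=\{2^{j-1}z_0<|\omega|\le2^jz_0\},\qquad d_j(\ve):=\int_{I_j\cap\{|\omega|\le1/\ve\}}|\Lambda^\sharp-\Lambda^\flat|^2\,\frac{d\omega}{\omega^2}\,,\qquad H_j:=\sup_{I_j}\Big|\frac{\hat h}\omega\Big|^2 .
$$
The remaining contribution is $\lesssim\sum_jd_jH_j$, and $\sum_jH_j\lesssim D_s^2$ by Lemma \ref{free}. Bound one factor $|\Lambda^\sharp-\Lambda^\flat|$ by $4/|\kappa|$ and the other by \eqref{diff}. Lemma \ref{LL}(3) then gives
$$
d_j\lesssim2^{-j}\ve\int_{I_j}\n(\xi^\sharp)^{1/2}\n(\xi^\flat)^{1/2}\,d\omega\lesssim1 .
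$$
This proves the first assertion.

Now fix $\Omega$ and $j$. On $\overline{I_j}$, the functions $\beta_0(i\omega)$ and $R_0(i\omega)$ have the same finitely many poles, all simple. Hence $[\beta_0]\le C(1+|R_0|)$ there, with $C=C(\Omega,j)$. By \eqref{xiV} and \eqref{den}, $[\xi^\flat]\le C/\ve$ on $I_j$. Using \eqref{diff} for both factors, we get
$$
d_j\le C\ve^2\int_{I_j}\n(\xi^\sharp)\,d\omega\le C\ve .
$$
By dominated convergence, $\sum_jd_jH_j\to0$.
\end{proof}

\begin{remark}
If $\Omega=B$, then $\n=\m_0$ on radial functions and $n(0)=1$. In this case $q^d=q^\sharp$, so the damped model already has error $O(\ve^{3/2})$.
\end{remark}

\begin{theorem}\label{T3}
Suppose that $E_0<\infty$ and $f(t,0)=0$. Then, for all $t\ge0$ and $s>1/2$,
\begin{align*}
\|u_\ve(t)-u_\ve^0(t)\|&\lesssim\big(\ve^{3/2}\langle t\rangle^{1/2}+\ve^2\langle t\rangle^2\big)E_0,\\
\|u_\ve(t)-u_\ve^0(t)\|&\lesssim\big(\ve^{3/2}+\ve^2\langle t\rangle^{3/2}\big)E_s .
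\end{align*}
In particular, the error is $o(\ve)$ on $0\le t\le\ve^{-\tau}$ if $\tau<1/2$, and also if $\tau<2/3$ and $E_s<\infty$.
\end{theorem}
\begin{proof}
Let $T\ge1$, $z=1/T+i\omega$, and $\Xi(z):=(1+[\beta_\ve]+[\beta_0])/|z|$. For $\lambda>0$, the function $z^{-1}(1+\lambda z^2)^{-1}$ is the Laplace transform of $1-\cos(t\lambda^{-1/2})$. By the spectral theorem, $\beta_\ve/z$ and $\beta_0/z$ are therefore transforms of $\V$-valued functions bounded by $2$. Hence
$$
\sup_\omega\Xi\lesssim T,\qquad\int_\RE\Xi^2\,d\omega\lesssim T .
$$
We have
\be\label{dec}
\Lambda^\sharp-\Lambda^0=-\frac{\kappa R_\ve(1-R_\ve)}{1+\kappa R_\ve}+(R_0-R_\ve)+\ve^2(1-R_0).
\ee
Here $R_0-R_\ve=\ve^2z^2(\n-\m_0)(\beta_\ve,\beta_0)$ and $1-R_0=z^2\m_0(\beta,\beta_0)$. If $|\kappa|\le1$, then $\Xi\ge\ve$, and each of the three terms is $\lesssim\ve|z|^3\Xi^2$. If $|\kappa|>1$, then $|\Lambda^\sharp|+|\Lambda^0|\lesssim|z|\Xi\le\ve|z|^3\Xi^2$. In both cases,
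$$
|\hat q^\sharp-\hat q^0|\lesssim\ve\,\Xi^2\,|z\hat h| .
$$

Since $f(t,0)=0$, we have $h(t)=\Delta u_\fr(t,0)$ for $t>0$. Thus $z\hat h=\Delta\phi(0)+\hat\gamma_1$, where $\gamma_1$ is the function $\gamma$ associated with the data $(\Delta\phi,\Delta\psi,\Delta f)$. Lemma \ref{free} gives $\|\gamma_1\|_{L^2}\lesssim E_0$ and $\|\gamma_1\|_{L^1}\lesssim E_s$. By Plancherel's theorem,
\be\label{up}
\|q^\sharp-q^0\|_{L^2(0,T)}\lesssim\ve\min\{T^2E_0,\ T^{3/2}E_s\}.
\ee
Combine this with \eqref{dist} and Theorem \ref{T1}.
\end{proof}

\subsection{Sharpness}\label{ss-sharp}
In this subsection $f=0$, and constants may depend on $\Omega$ and on fixed data. We put $\omega_1:=\lambda_1^{-1/2}$.

\begin{theorem}\label{T4}
Fix $\Omega$. The following statements hold for small $\ve$, with positive constants $c,C,T,t_0$.
\begin{enumerate}
\item Let $\phi,\psi\in C_c^\infty$ and $h\not\equiv0$. If $u^q$ is the function \eqref{psa} with an arbitrary causal $q\in L^2_{loc}$, which may depend on $\ve$, then
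$$
\sup_{t\le T+1}\|u_\ve(t)-u^q(t)\|\ge c\,\ve^{3/2}.
$$
\item Let $\phi,\psi\in C_c^\infty$ and $\hat h(i\omega_1)\ne0$. Then, for $t_0\le t\le1/\ve$,
$$
\|u_\ve(t)-u^0_\ve(t)\|\ge c\,\ve^2t^{3/2}-C\ve^{3/2}.
$$
\item For $t_0\le t\le1/\ve$ there is $\psi\in C_c^\infty(\RE^3\setminus\bar B)$, bounded in every $H^k$ independently of $t$ and $\ve$, such that, with $\phi=0$,
$$
\|u_\ve(t)-u^0_\ve(t)\|\ge c\,\ve^2t^2-C\ve^{3/2}t^{1/2}.
$$
\end{enumerate}
Thus the error of $u^0_\ve$ fails to be $o(\ve)$ at $\tau=2/3$ for fixed decaying data. At $\tau=1/2$ it fails to be $o(\ve)$ uniformly on bounded sets of Sobolev data.
\end{theorem}
\begin{proof}
(1) Since $\hat q^0\not\equiv0$, we can choose $T$ with $\|q^0\|_{L^2(0,T)}\gtrsim1$. Write the supremum as $\eta\,\ve^{3/2}$; we may assume $\eta\le1$. Theorem \ref{T3} and \eqref{dist} give $\|q-q^0\|_{L^2(0,T)}\lesssim\ve^{1/2}$, so $\|q\|_{L^2(0,T)}\gtrsim1$.

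The energy estimate for \eqref{Weq} gives $\|\nabla W(t)\|\lesssim1$ for $t\le T+1$. By Hardy's inequality, $\|W(t)\|_{L^2(\delta B)}\lesssim\delta$ for $0<\delta<1$. Hence
$$
\int_0^\delta|q(t-\ve r)|^2dr\lesssim\eta^2+\delta^2 .
$$
Integrating over $0<t<T+1$ yields $\delta\lesssim\eta^2+\delta^2$. A small fixed $\delta$ gives $\eta\gtrsim1$.

(2) The kernel of $N_0$ is positive, so $e_1$ has constant sign and $\mu_1>0$. Thus $R_0$ has a simple pole at $i\omega_1$. Let $T_0\le T\le1/\ve$ with $T_0$ large, and consider the segment
$$
z=1/T+i\omega,\qquad|\omega-\omega_1|\le1/T .
$$
There $|R_0|\asymp T$, and the last two terms of \eqref{dec} are $O(\ve^2T^2)$. Hence $|R_\ve|\asymp T$ and $|1+\kappa R_\ve|\lesssim1$, which gives $|\Lambda^\sharp-\Lambda^0|\gtrsim\ve T^2$. Also $|\hat h|\gtrsim1$ on the segment. By Plancherel's theorem,
$$
\int_0^\infty e^{-2t/T}|q^\sharp-q^0|^2dt\gtrsim\ve^2T^3 .
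$$
By \eqref{up}, the part of this integral over $t>JT$ is $\lesssim\ve^2T^3\sum_{j\ge J}e^{-2j}(j+1)^3$. For a large fixed integer $J$ we conclude that $\|q^\sharp-q^0\|_{L^2(0,JT)}\gtrsim\ve T^{3/2}$. Take $T=t/J$ and apply \eqref{dist} and Theorem \ref{T1}.

(3) Fix $0\le\varphi\in C_c^\infty(1,2)$, $\varphi\not\equiv0$, and put
$$
g_T(t):=T^{-1/2}\varphi(t/T)\cos(\omega_1t),\qquad\psi(x):=g_T(|x|)/|x| .
$$
All Sobolev norms of $\psi$ are bounded for $T\ge1$. By Kirchhoff's formula $u_\fr(t,0)=g_T(t)$, so
$$
\hat h(z)=\tfrac12z^2T^{1/2}\big(\hat\varphi(T(z-i\omega_1))+\hat\varphi(T(z+i\omega_1))\big).
$$
As $\hat\varphi(1+i\vartheta)\neq0$ for $|\vartheta|\le1$, we get $|\hat h|\gtrsim T^{1/2}$ on the segment used in (2). The same argument, with the first bound in \eqref{up}, gives $\|q^\sharp-q^0\|_{L^2(0,JT)}\gtrsim\ve T^2$. The second estimate of Theorem \ref{T1} concludes the proof.
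\end{proof}

The last theorem shows that the damped model does not reach the rate of Theorem \ref{T1} in general. Its proof uses layered mirrors to create resonances which are narrower than their $O(\ve^2)$ frequency shift.

\begin{theorem}\label{T5}
Let $\phi,\psi\in C_c^\infty$ and $h\not\equiv0$. There is a connected open set $\Omega$, $0\in\Omega\subset B$, such that for every $\delta>0$
$$
\limsup_{\ve\to0}\ \ve^{-1-\delta}\sup_{t\ge0}\|u_\ve(t)-u_\ve^d(t)\|=\infty .
$$
\end{theorem}
\begin{proof}
Let $J(\Omega,\ve):=\|q^\sharp-q^\flat\|^2_{L^2(\RE)}$. By Theorem \ref{T1}, \eqref{dist} and \eqref{dflat}, it suffices to find $\Omega$ and sequences $\ve_j,\delta_j\to0$ with $J(\Omega,\ve_j)>\ve_j^{2\delta_j}$.

If sets converge in measure, then $M_0$ and $M_\ve$ converge in norm, by the H\"older and Sobolev inequalities. The functions $\Lambda^\sharp(i\omega)$ and $\Lambda^\flat(i\omega)$ then converge almost everywhere. By Fatou's lemma, $J(\cdot,\ve)$ is lower semicontinuous. Hence a strict lower bound for $J$ survives all modifications of sufficiently small volume. We prove the following claim.

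\smallskip
\emph{Let $\Omega\subset r_*B$, $0<\eta<1-r_*$ and $0<\delta\le1/4$. There are $\ve<\eta$ and a finite union $\Sigma$ of open spherical shells in $\{r_*<r<r_*+\eta\}$ such that $J(\Omega\cup\Sigma,\ve)>\ve^{2\delta}$.}
\smallskip

The theorem follows by iterating the claim, starting from $\frac12B$, with $\delta_j\to0$. At each step we join the new shells to the origin by a sufficiently thin open tube. We choose the later values of $\eta$ so small that all earlier inequalities persist for the increasing union.

\emph{Step 1: the shells.} The function $h$ is bounded and compactly supported. So $\hat h$ is a nonzero bounded holomorphic function in the right half-plane, and it is Lipschitz on the imaginary axis. Since $\int\log|\hat h(i\omega)|\,\langle\omega\rangle^{-2}d\omega>-\infty$ \cite[Chapter II]{Gar}, there is a sequence $\omega\to\infty$ along which $|\hat h(i\omega)|\ge e^{-o(\omega)}$. All asymptotics below refer to this sequence.

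For a solution of $\varphi''=-\omega^2\chi_\Sigma\varphi$, consider the vector $(\varphi,\varphi'/\omega)$. A shell of thickness $\vartheta/\omega$ rotates it by the angle $\vartheta$. A gap of thickness $1/\omega$ multiplies it by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, whose singular values are $\alpha^{\pm1}$, $\alpha:=(1+\sqrt5)/2$. Put $N:=\lfloor\eta\omega/100\rfloor$ and $A:=\alpha^N$. Every power of $\omega$ is then $A^{o(1)}$.

Start at $r_*$ with a real vector of length $A^{-7}$. Lay down $8N+1$ shells, separated by gaps of thickness $1/\omega$, and choose their angles $\vartheta\in[\pi,2\pi]$ successively. The vector is to enter each of the first $7N$ gaps in the most expanded direction, and each of the last $N$ gaps in the most contracted direction. It is to leave the last shell parallel to $(1,0)$. The total thickness is less than $\eta$. The resulting solution $\varphi_0$ on $[r_*,1]$ satisfies
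$$
|\varphi_0|\lesssim1,\qquad\varphi_0'(1)=0,\qquad|\varphi_0(1)|=A^{-1},\qquad\int_{[r_*,1]\setminus\Sigma}\varphi_0^2\gtrsim\omega^{-1}.
$$

\emph{Step 2: perturbation.} Put $\ve:=A^{-2+\delta}$, and let $|\omega'-\omega|\le A^{-4}$. On $[r_*,1]$ let $\varrho:=\chi_\Sigma$ in case $\flat$, and $\varrho:=\chi_\Sigma+\ve^2(1-\chi_\Sigma)$ in case $\sharp$. The function $V:=\omega'^2\varrho-\omega^2\chi_\Sigma$ is bounded by $A^{-7/2+o(1)}$. Let $\varphi_1$ solve
\be\label{rad}
\varphi''=-\omega'^2\varrho\,\varphi
\ee
with the same Cauchy data at $r_*$ as $\varphi_0$. An unperturbed transfer matrix across $j$ gaps has norm $\lesssim\omega\alpha^j$. Gronwall's inequality therefore gives
$$
|\varphi_1-\varphi_0|\lesssim\omega\,\alpha^{8N}A^{-7}\sup|V|=o(A^{-2}).
$$
Differentiating the Wronskian of $\varphi_1$ and $\varphi_0$, we obtain
$$
\varphi_1'(1)\varphi_0(1)=-\mathcal I,\qquad\mathcal I:=\int_{r_*}^1V\varphi_1\varphi_0\,dr .
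$$
In case $\flat$ we have $|\mathcal I|\le A^{-4+o(1)}$. In case $\sharp$ the term containing $\ve^2$ dominates, and $|\mathcal I|\ge A^{-4+2\delta-o(1)}$.

\emph{Step 3: the functions $R$.} Consider the operators of the set $\Omega\cup\Sigma$. By \eqref{weyl}, $M_0$ and $M_\ve$ have $O(\omega^3)$ eigenvalues $\lambda$ with $\lambda^{-1/2}\le2\omega$. Discard those $\omega'$ which lie within $\omega^{-4}A^{-4}$ of one of these numbers $\lambda^{-1/2}$. A set of $\omega'$ of measure at least $A^{-4}$ remains. On it, $[\beta_0(i\omega')]$ and $[\beta_\ve(i\omega')]$ are at most $A^{4+o(1)}$.

Let $\varphi:=r\beta_0^\circ$ in case $\flat$ and $\varphi:=r\beta_\ve^\circ$ in case $\sharp$. Test the equation defining $\beta_0$ or $\beta_\ve$ with radial functions vanishing in $r_*B$. This shows that $\varphi$ solves \eqref{rad} on $[r_*,1]$, with $\varphi'(1)=1$. Moreover $\varphi(1)=R$, where $R$ is $R_0(i\omega')$ or $R_\ve(i\omega')$ respectively. By \eqref{rad}, the Cauchy data of $\varphi$ at $r_*$ are at most $A^{4+o(1)}$. The constant Wronskian of $\varphi$ and $\varphi_1$ therefore satisfies
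$$
|\varphi_1(1)-R\,\varphi_1'(1)|\le A^{-3+o(1)} .
$$
Together with Step 2, this gives $|R\,\mathcal I|=(1+o(1))A^{-2}$. Consequently,
$$
|\kappa R_0|\ge A^{\delta-o(1)},\qquad|\kappa R_\ve|\le A^{-\delta+o(1)} .
$$
Since $b(\xi)=R/(1+\kappa R)$, \eqref{xiV} yields $|\Lambda^\sharp-\Lambda^\flat|\gtrsim1/(\ve\omega)$ on the remaining set. There we also have $|\hat h(i\omega')|\ge A^{-o(1)}$. Thus
$$
J(\Omega\cup\Sigma,\ve)\ge A^{-4-o(1)}\ve^{-2}=A^{-2\delta-o(1)} .
$$
For large $\omega$ this exceeds $\ve^{2\delta}=A^{-2\delta(2-\delta)}$, which proves the claim.
\end{proof}

\begin{remark}
The set in Theorem \ref{T5} has infinitely many layers. We do not decide whether the damped model gains a power of $\ve$ for every fixed $\Omega$ with smooth boundary.
\end{remark}

\section{Appendix. Auxiliary results}
\begin{lemma}\label{free}
One has $\|\gamma\|_{L^2(\RE)}\lesssim D_0$ and, uniformly in $0\le\delta\le1$,
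$$
\int_0^t\|(\nabla_{t,x}u_\fr)(t',\delta\,\cdot)\|_{L^2(2B)}\,dt'\lesssim\D(t).
$$
In particular, $\|\gamma\|_{L^1(0,t)}\lesssim\D(t)$. For $s>1/2$,
$$
\sum_{j\in\mathbb Z}\ \sup_{j\le\omega\le j+1}|\hat\gamma(i\omega)|^2\lesssim D_s^2 .
$$
The term $L_\ve$ may be omitted from the right sides.
\end{lemma}
\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $f=0$. By mollification we may assume that the data are smooth. Fix $|x|\le2$, and let $\mathcal M_tv$ be the mean of $v$ on the sphere with center $x$ and radius $t$. By Kirchhoff's formula, each component of $\nabla_{t,x}u_\fr(t,x)$ has the form
$$
\mathcal M_tv+t\,\partial_t\mathcal M_tv+t\,\mathcal M_tw,\qquad(v,w)=(\psi,\Delta\phi)\ \text{ or }\ (\partial_j\phi,\partial_j\psi).
$$
The squares of the last two terms are bounded by the surface integrals of $|\nabla v|^2$ and $|w|^2$ over that sphere. For the first term we use Hardy's inequality
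$$
\int_0^\infty t^{2a}|\mathcal M_tv|^2dt\le4\int_0^\infty t^{2a+2}|\partial_t\mathcal M_tv|^2dt,\qquad a\in\{0,s\}.
$$
Hence, for every $s\ge0$,
$$
\sup_{|x|\le2}\|\langle t\rangle^s\nabla_{t,x}u_\fr(\cdot,x)\|_{L^2(\RE_+)}\lesssim\|\langle y\rangle^s\nabla^2\phi\|+\|\langle y\rangle^s\nabla\psi\| .
$$
The first assertions follow by Fubini's theorem and the Cauchy--Schwarz inequality in $t$. For the last one we may assume $s<1$. The function $\omega\mapsto\hat\gamma(i\omega)$ has $H^s(\RE)$-norm $\lesssim D_s$. Apply the embedding $H^s\subset L^\infty$ on each interval $(j,j+1)$ and sum the squares.
\end{proof}

\begin{lemma}\label{bes}
Let $k_\ell(x):=x^{-1/2}K_{\ell+1/2}(x)$, where $K_\nu$ is the modified Bessel function. For $\ell\ge1$ and $\Re\kappa>0$,
$$
\bigg|\int_1^\infty r^{1-\ell}\Big(\frac{k_\ell(\kappa r)}{k_\ell(\kappa)}-r^{-\ell-1}\Big)dr\bigg|\le\frac{2|\kappa|}{(2\ell-1)^2}\,.
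$$
\end{lemma}
\begin{proof}
Macdonald's product formula \cite[\S10.32]{DLMF} gives
$$
|K_\nu(\kappa)|^2=\frac12\int_0^\infty\exp\Big(-\frac t2-\frac{\Re(\kappa^2)}t\Big)K_\nu\Big(\frac{|\kappa|^2}t\Big)\frac{dt}t\,,\qquad\Re\kappa>0 .
$$
For $x>0$, $K_\nu(x)=\int_0^\infty e^{-x\cosh t}\cosh(\nu t)\,dt$ is positive and increases with $|\nu|$. Hence $0<|k_{\ell-2}(\kappa)|\le|k_{\ell-1}(\kappa)|\le|k_\ell(\kappa)|$. We use the recurrences \cite[\S10.29]{DLMF}
$$
(x^{1-\ell}k_{\ell-1})'=-x^{1-\ell}k_\ell,\qquad k_\ell-k_{\ell-2}=(2\ell-1)\,k_{\ell-1}/x .
$$
They show that the integral equals
$$
\frac{k_{\ell-1}(\kappa)}{\kappa\,k_\ell(\kappa)}-\frac1{2\ell-1}=-\frac{k_{\ell-2}(\kappa)}{(2\ell-1)\,k_\ell(\kappa)}\,.
$$
The second recurrence also gives $|k_{\ell-2}(\kappa)|\le|k_{\ell-1}(\kappa)|\le2|\kappa|\,|k_\ell(\kappa)|/(2\ell-1)$, which proves the bound.
\end{proof}

\end{document}
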